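\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}
\title{\large\bf The anytime rate region of a discrete memoryless channel with feedback\\
and the vector systems that can be stabilized over it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahai and Mitter showed that the stabilizability of a vector linear system across a noisy channel is governed by the channel's anytime rate region, evaluated with a feedback delay that depends on the system. They left the region itself undetermined.

Here the region is found, up to its boundary, for every discrete memoryless channel, any number of message streams, all reliabilities, and every finite feedback delay. It is given by a finite-dimensional single-letter formula in which the delay does not appear. This yields an exact eigenvalue threshold for stabilizing any moment. For the binary symmetric channel and moments of order at most three, the threshold compares the partial sums of the log-eigenvalues with a sequence of R\'enyi capacities. Three is the largest order for which this simplification holds at every crossover probability.
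\end{abstract}

\begin{IEEEkeywords}
Anytime reliability, control over noisy channels, delayed feedback, unequal error protection, R\'enyi capacity, approachability
\end{IEEEkeywords}

\section{Introduction}

A separation theorem is most useful when it comes with a coding theorem. The first reduces an application to a question about carrying bits, and the second answers that question from the transition probabilities of the channel. For stabilization over noisy channels, Sahai and Mitter supplied the first half in \cite{PartI,PartII}. To keep the $\eta$-th moment of the state bounded, each unstable eigenvalue $\lambda$ needs a bitstream of rate $\log|\lambda|$ whose error probability decays with delay at exponent $\eta\log|\lambda|$. The feedback available to these streams is slowed by the intrinsic delay of the plant. Which rates and exponents a channel can support together was left open in \cite{PartII}.

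Partial answers are known. For one stream, Sahai \cite{Sahai} proved the uncertainty-focusing upper bound and attained it on erasure channels and on symmetric channels with positive zero-error capacity. A class of Markov rate channels is solved in \cite{MineroFranceschetti}. For the binary symmetric channel (BSC), achievable exponents appear in \cite{Sahai,Simsek,Lalitha}, and \cite{Sukhavasi} gives sufficient conditions for vector plants using codes without feedback. For vector plants over links of random rate, \cite{Minero} gives necessary and sufficient conditions with a gap between them, and \cite{Xu} closes a similar gap for two-dimensional plants over lossy Gaussian links. Recently, Zong \cite{Zong} characterized the fixed-blocklength feedback reliability of discrete memoryless channels (DMCs), in the main case as a limit of deterministic games. That problem has a single message with a single deadline.

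This correspondence supplies the coding theorem for all DMCs. Section~\ref{sec:model} states it, together with its consequence for control. Section~\ref{sec:bsc} evaluates it for the BSC. Section~\ref{sec:suff} constructs the codes and Section~\ref{sec:nec} proves the converse. Both proofs are self-contained. The results of \cite{PartII} are used only to pass from communication to control.

\section{The model and main results}\label{sec:model}

Logarithms are to base two. The channel $p(z|x)$ is memoryless, with finite alphabets $\cX$ and $\cZ$. Zero transition probabilities are allowed. The plant is
\begin{equation}\label{eq:plant}
\vec X_{t+1}=A\vec X_t+B_u\vec U_t+B_w\vec W_t,\qquad \vec Y_t=C_y\vec X_t+\vec N_t,
\end{equation}
where $(A,B_u)$ and $(A,B_w)$ are reachable and $(A,C_y)$ is observable. The initial state, the disturbances $\vec W_t$ and the noises $\vec N_t$ are arbitrary within known bounds, and the bound on $\vec W_t$ is positive. An observer sees the $\vec Y_t$ and uses the channel once per step. A controller sees the channel outputs and chooses $\vec U_t$. The plant is {\em $\eta$-stabilizable} if these can be designed so that $\Ex\|\vec X_t\|^\eta$ is bounded uniformly over $t$ and over all allowed sequences. The {\em intrinsic delay} $\Theta$ is the least $j\ge0$ with $C_yA^jB_u\ne0$.

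\subsection{Anytime rate regions}

There are $n$ bitstreams. By time $t$, the encoder has received $\lfloor R_it\rfloor$ bits of stream $i$. With feedback delay $\theta\ge1$, it also knows $z_1^{t-\theta}$.

\begin{definition}
The pair $(\vec R,\vec\alpha)$ is {\em attainable with delay $\theta$} if there are a code and a constant $K$ with the following property. For all messages, all $i$ and all $d\le t$, the decoder's estimate at time $t$ of the first $\lfloor R_i(t-d)\rfloor$ bits of stream $i$ is wrong with probability at most $K2^{-\alpha_id}$.
\end{definition}

For fixed $\vec\alpha$, the attainable $\vec R$ form the $\theta$-feedback anytime rate region of \cite{PartII}. Throughout, $R_i>0$ and
\[
\alpha_1\ge\cdots\ge\alpha_n>0,\qquad \rho_i=\alpha_i/R_i,\qquad \bar\rho=\max_i\rho_i .
\]

\subsection{Tests and the margin}

\begin{definition}
A {\em test} is a collection of nonnegative numbers $e_0,\dots,e_m$ and $\beta_{ci}$, for $1\le c\le m$ and $1\le i\le n$, with total sum one. The indices $c=0,\dots,m$ are its {\em cells}. With $\beta_{0i}=0$, put
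\[
\pi=\sum_{c=0}^me_c,\qquad b_c=e_c+\sum_i\beta_{ci},\qquad \gamma_c=\max_i\rho_i\beta_{ci}.
\]
The {\em demand} and the {\em exponent} of the test are
\begin{align}
D&=\alpha_1\pi+\sum_{c,i}\alpha_i\beta_{ci},\nonumber\\
E&=-\log\min_{P_0,\dots,P_m}\sum_z\prod_{c:\,b_c>0}\Big(\sum_xP_c(x)\,p(z|x)^{\frac{b_c}{b_c+\gamma_c}}\Big)^{b_c+\gamma_c}\in[0,\infty],\label{eq:E}
\end{align}
where the $P_c$ are distributions on $\cX$. For $0<a\le\frac12$:
\begin{itemize}
\item an {\em $a$-fork} is a test with $m=2$, all $\beta_{ci}=0$, $e_0\le1-a$ and $e_1,e_2\le a$;
\item an {\em $a$-flow} is a test with $e_0=(1-a)\pi$.
\end{itemize}
The {\em margin} of $(\vec R,\vec\alpha)$ is
\begin{equation}\label{eq:mu}
\mu(\vec R,\vec\alpha)=\sup_{0<a\le1/2}\ \ \inf_{a\text{-forks and }a\text{-flows}}\ \frac ED .
\end{equation}
\end{definition}

The cells represent rival sets of messages, and the encoder gives cell $c$ the input distribution $P_c$. The number $e_c$ prices confusion between that cell and the others, while $\beta_{ci}$ prices the bits of stream $i$ that are unresolved inside it. A flow with $m=1$ and $\pi=0$ has $E=E_0(\gamma_1)$, where $E_0$ is Gallager's function \cite{Gallager}. Forks are weighted relatives of Berlekamp's three-codeword bound \cite{Berlekamp}. The essential point in (\ref{eq:mu}) is that one value of $a$ must serve both families.

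The next lemma shows in particular that (\ref{eq:mu}) is finite-dimensional.

\begin{lemma}\label{lem:basic}
Regard (\ref{eq:E}) as a function of $\vec b$ and $\vec\gamma$.
\begin{enumerate}
\item[(a)] If $b_c+\gamma_c\le1$, then $P_c$ may be taken to be a point mass.
\item[(b)] Raising one $\gamma_c$ by $\delta$ raises $E$ by an amount between $0$ and $\delta\log|\cX|$.
\item[(c)] In (\ref{eq:mu}), flows with $m<2+2\bar\rho$ suffice.
\item[(d)] If the symmetries of the channel act transitively on $\cX$, flows with $m=1$ suffice.
\end{enumerate}
\end{lemma}
{\em Proof:} See Appendix~\ref{app:basic}.
\vspace{0.1in}

By (a), two cells with weights $s$ and $1-s$ and with $\vec\gamma=0$ have exponent
\begin{equation}\label{eq:chi}
\chi(s)=-\log\min_{x,x'}\sum_zp(z|x)^sp(z|x')^{1-s},\qquad 0<s<1 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:region}
Consider any DMC.
\begin{enumerate}
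\item[(a)] If $\mu(\vec R,\vec\alpha)>1$, then $(\vec R,\vec\alpha)$ is attainable with every finite delay $\theta$, by a deterministic code.
\item[(b)] If $\mu(\vec R,\vec\alpha)<1$, then it is not attainable, even with $\theta=1$, with common randomness, and with all message bits known to the encoder in advance.
\end{enumerate}
\end{theorem}
\vspace{0.1in}

Multiplying $(\vec R,\vec\alpha)$ by $\zeta>0$ preserves the $\rho_i$ and divides $\mu$ by $\zeta$. So $\mu$ is the supremum of the factors by which the pair can be scaled while being attainable. In particular, the closure of the set of attainable pairs does not depend on $\theta$.

\begin{theorem}\label{thm:control}
Let $|\lambda_1|\ge\cdots\ge|\lambda_n|>1$ be the magnitudes of the eigenvalues of $A$ outside the unit circle, listed with multiplicity. Let $R_i=\log|\lambda_i|$ and $\eta>0$. Over any DMC, the plant (\ref{eq:plant}) is $\eta$-stabilizable if $\mu(\vec R,\eta\vec R)>1$, and is not if $\mu(\vec R,\eta\vec R)<1$, whatever its intrinsic delay.
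\end{theorem}
{\em Proof:} We use two results of \cite{PartII}. Its Theorem~2.1 says that the plant is $\eta$-stabilizable if, for some $\vec\epsilon>0$, the rates $\log|\lambda_i|+\epsilon_i$ and reliabilities $\eta\log|\lambda_i|+\epsilon_i$, one for each unstable eigenvalue, are attainable with delay $\Theta+1$. Its Theorem~2.2 says that $\eta$-stabilizability makes $(\vec R-\vec\epsilon,\eta\vec R-\vec\epsilon\,')$ attainable with that delay for all small $\vec\epsilon,\vec\epsilon\,'>0$.

If $\mu>1$, Theorem~\ref{thm:region}(a) makes $(\zeta\vec R,\zeta\eta\vec R)$ attainable for some $\zeta>1$. Padding with dummy bits then gives the hypothesis of the first result. Eigenvalues of magnitude one, if present, need arbitrarily little rate and reliability, and can use the spare rate of stream~1. If $\mu<1$, take $\zeta\in(\mu,1)$. Then $(\zeta\vec R,\zeta\eta\vec R)$ is not attainable, and the second result rules out stabilization. \hfill$\Box$

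\section{Binary symmetric channel example}\label{sec:bsc}

Let the crossover probability be $q\in(0,\frac12)$, and put
\[
\psi(s)=\log\cosh\Big(\frac s2\ln\frac{1-q}q\Big).
\]
Then $\chi(s)=\psi(1)-\psi(1-2s)$ and $E_0(\rho)=\psi(1)-(1+\rho)\psi(\frac1{1+\rho})$. The number $\chi(\frac13)$ is Berlekamp's zero-rate feedback exponent. Let $L(k)=\sum_{i\le k}\log|\lambda_i|$, interpolated linearly for real $k\in[1,n]$, and let $\alpha_1=\eta L(1)$.

Appendix~\ref{app:bsc} shows that a flow with $m=1$, $e_0=f$ and $\gamma_1=\gamma$ has exponent
\begin{equation}\label{eq:F}
F(f,\gamma)=\begin{cases}
\psi(1)-t\,\psi\big(\frac{1-f}t\big)+(t-1)\,\psi\big(\frac f{t-1}\big)&\text{if }t(1-2f)>1-f,\\
\chi(f)&\text{otherwise,}
\end{cases}
\end{equation}
where $t=1-f+\gamma$. It also shows that the margin of the plant is
\begin{equation}\label{eq:mubsc}
\mu=\sup_{0<a\le1/2}\min\left\{\frac{\chi(\min\{a,\frac13\})}{\alpha_1},\ \inf_{0\le\pi\le1,\ 1\le k\le n}\frac{F\big((1-a)\pi,\,(1-\pi)\eta/k\big)}{\pi\alpha_1+(1-\pi)\eta L(k)/k}\right\}.
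\end{equation}

The terms with $\pi=0$ compare the growth of $k$-dimensional volumes with the R\'enyi capacity of order $k/(k+\eta)$. With $H_s(q)=\frac1{1-s}\log(q^s+(1-q)^s)$, they give the conditions
\begin{equation}\label{eq:volume}
\sum_{i\le k}\log|\lambda_i|<C_k:=\frac k\eta E_0\Big(\frac\eta k\Big)=1-H_{k/(k+\eta)}(q),\qquad k=1,\dots,n .
\end{equation}
Conditions of this shape occur for other links in \cite{Minero,Xu}. To say when they suffice, let $a^*$ be the unique root of $\chi(a)=(1-a)\psi(1)$ in $(0,\frac12)$, and put $\alpha^*=\chi(a^*)$.

\begin{theorem}\label{thm:bsc}
Over the BSC, the following hold.
\begin{enumerate}
\item[(a)] If an inequality in (\ref{eq:volume}) is strictly reversed, the plant is not $\eta$-stabilizable.
\item[(b)] If $E_0(\eta)\le\alpha^*$, every plant satisfying (\ref{eq:volume}) is $\eta$-stabilizable. This is the case for all $q$ when $\eta\le3$.
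\item[(c)] If $E_0(\eta)>\alpha^*$, some plant satisfies both (\ref{eq:volume}) and $\alpha_1<\chi(\frac13)$ but is not $\eta$-stabilizable. For each $\eta>3$, this is the case when $q$ is close to $\frac12$.
\end{enumerate}
\end{theorem}
{\em Proof:} See Appendix~\ref{app:bsc}.
\vspace{0.1in}

For mean-square stability with $q=0.1$, the bounds $C_1,C_2,C_3$ are about $0.23$, $0.32$ and $0.37$, and they increase to the Shannon capacity $0.53$. The plants in part (c) have one fast mode and many slow ones. The slow modes keep the channel nearly full of fresh data, which leaves too little room to protect the old bits of the fast mode.

\section{Sufficiency: Proof of Theorem~\ref{thm:region}(a)}\label{sec:suff}

Since $\mu>1$ and $D\ge\alpha_n$, we can fix $a$ and $\epsilon>0$ such that
\begin{equation}\label{eq:slack}
E\ge D+6\epsilon\quad\text{for all $a$-forks and $a$-flows.}
\end{equation}
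Put $\sigma=a/(1-a)\le1$, and fix $\theta$.

The decoder will keep a stack of what it believes it has received. Communication proceeds in rounds, each of which pushes an entry or pops one. The encoder follows the stack through the feedback, and asks for pops whenever it contains a mistake. Such backtracking goes back to \cite{Schalkwijk,Schulman}, and the separation of bulk data from low-rate control information follows \cite{Sahai}. The work lies in making both kinds of round meet the exponents in (\ref{eq:slack}) exactly.

\subsection{Steering the likelihoods}

The basic tool is a form of Blackwell's approachability argument \cite{Blackwell}. Inequalities between vectors are componentwise, and a scalar added to a vector is added to every component.

\begin{lemma}\label{lem:steer}
Let ${\cal J}$ be a finite set of {\em roles}. Consider a family of {\em actions}, each a tuple $g=(g_j)_{j\in{\cal J}}$ of nonnegative functions on $\cZ$. Let ${\cal S}$ be the union of the rays generated by finitely many vectors $v^l\in\mathbb R^{\cal J}$. Let ${\cal B}$ consist of the probability vectors $b$ such that either $\langle b,v^l\rangle=0$ for some $l$, or $\langle b,v^l\rangle\le0$ for all $l$. Suppose that every $b\in{\cal B}$ has an action with
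\begin{equation}\label{eq:win}
\sum_z\prod_{j:\,b_j>0}g_j(z)^{b_j}<1 .
\end{equation}
Then actions $g^t$ can be chosen from a finite subfamily, as functions of $z_1^{t-\theta}$, so that the following holds. There are a constant $C$, a probability law $Q$ on output sequences, and vectors $y_t=y_t(z_1^t)$ with $y_0=0$, such that always
\begin{gather}
\prod_{s\le t}g^s_j(z_s)\le2^{y_t(j)}Q(z_1^t),\qquad \|y_t-y_{t-1}\|_\infty\le C,\label{eq:steer1}\\
y_t\le v+C\quad\text{for some }v\in{\cal S}.\label{eq:steer2}
\end{gather}
\end{lemma}
{\em Proof:} Given $b\in{\cal B}$, add a small constant to the functions of its action, to get positive $\bar g_j$ that still satisfy (\ref{eq:win}). Let $Q_b(z)$ be the distribution proportional to $\prod_j\bar g_j(z)^{b_j}$. Let $\Delta_b(z)$ have components $\log(\bar g_j(z)/Q_b(z))$. Then $\langle b,\Delta_b(z)\rangle<0$ for every $z$. Since ${\cal B}$ is compact, there are $\kappa>0$ and finitely many such triples $(g,Q,\Delta)$ so that each $b\in{\cal B}$ has one with $\langle b,\Delta(z)\rangle\le-\kappa$ for all $z$. Let $M$ bound the Euclidean norms of their increments $\Delta(z)$. The triple used at time $t$ defines $g^t$, the conditional law of $z_t$ under $Q$, and $y_t=y_{t-1}+\Delta(z_t)$. This gives (\ref{eq:steer1}).

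The set ${\cal T}={\cal S}-\mathbb R_+^{\cal J}$ is closed. Suppose $y\notin{\cal T}$ has a nearest point $y^*=rv^l-w$, with $r\ge0$ and $w\ge0$. Varying $w$ shows that $y-y^*\ge0$. If $r>0$, then $y-y^*$ is orthogonal to $v^l$. If $r=0$, its inner product with every generator is nonpositive. So $y-y^*$ is a positive multiple of some $b\in{\cal B}$.

Choose $N_0$ with $(N_0-\theta)\kappa-\theta M\ge1$, and put $y_t=0$ for $t<0$. At times $kN_0+1,\dots,(k+1)N_0$, use the triple for the $b$ obtained from $y=y_{kN_0-\theta}$, or any triple if this point is in ${\cal T}$. Let $d_k$ be the distance from this point to ${\cal T}$. Of the next $N_0$ increments, all but $\theta$ come from the new triple. Expanding the squared distance to $y^*$ gives
\[
d_{k+1}^2\le d_k^2-2d_k+(N_0M)^2 .
\]
Also $d_{k+1}\le d_k+N_0M$. Hence $d_k$ is bounded, which proves (\ref{eq:steer2}). \hfill$\Box$

\subsection{Rounds that carry one bit}

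In a round, the encoder has an {\em intention}, which is either to pop or to push something. The channel outputs determine the {\em outcome} and the duration $\tau$, and both ends know these before the next round starts. Given $\Lambda_-,\Lambda_+>0$, call the round {\em good} if $\tau$ is bounded and
\begin{equation}\label{eq:good}
\Ex\big[2^{(\alpha_1+\epsilon)\tau};\,\text{outcome}\big]\le\tfrac14\,2^{\,\text{score}}
\end{equation}
in every case of the following table of scores.
\begin{center}
\begin{tabular}{l|ccc}
&pop&the intended push&any other push\\\hline
intention to push&$-\Lambda_-$&$\Lambda_+$&$-\sigma\Lambda_+$\\
intention to pop&$\sigma\Lambda_-$&&$-\sigma\Lambda_+$
\end{tabular}
\end{center}

\begin{proposition}\label{prop:bit}
If $\min\{\Lambda_-,\Lambda_+\}$ is large enough, there is a good round whose intentions and outcomes are ``pop,'' ``push $0$'' and ``push $1$.''
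\end{proposition}
{\em Proof:} Number these as roles $0,1,2$. An action picks a letter $x_j$ for each role and has $g_j=2^{\alpha_1+2\epsilon}p(\cdot|x_j)$. Take
\[
v^0=(\sigma,-1,-1),\qquad v^1=(-\sigma,1,-\sigma),\qquad v^2=(-\sigma,-\sigma,1).
\]
The products $\langle b,v^l\rangle$ have the signs of $b_0-(1-a)$, $b_1-a$ and $b_2-a$. So each $b\in{\cal B}$ is an $a$-fork, or has $b_1=a$, or has $b_2=a$. For forks, (\ref{eq:win}) follows from (\ref{eq:slack}) and Lemma~\ref{lem:basic}(a). In the other cases, use the two letters of the fork $(1-a,a,0)$, giving a common letter to the two roles of total weight $1-a$. Thus Lemma~\ref{lem:steer} applies. The encoder sends the letters of its role.

Cut the three rays at $\bar v^0=\Lambda_-v^0$, $\bar v^1=\Lambda_+v^1$ and $\bar v^2=\Lambda_+v^2$, and call the bounded part ${\cal S}'$. Stop at the first $t$ with $y_t\le\bar v^l+2C$ for some $l$, and declare outcome $l$. If this has not happened by a deadline $T$, declare a pop. Then wait $\theta$ steps for the feedback.

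Before an endpoint is reached, $y_t\le v+C$ for some $v\in{\cal S}'$. Indeed, suppose this holds at time $t-1$ and the point in (\ref{eq:steer2}) at time $t$ lies beyond $\bar v^l$. The components $j\ne l$ decrease along that ray, so $y_t(j)\le\bar v^l(j)+C$. Component $l$ is largest on ${\cal S}'$ at $\bar v^l$, so $y_t(l)\le\bar v^l(l)+2C$. The round therefore stops at $t$.

Summing (\ref{eq:steer1}) over the stopped output sequences, which are prefix-free, gives in role $j$
\[
\Ex\big[2^{(\alpha_1+2\epsilon)t};\,\text{stop at }\bar v^l\big]\le2^{\bar v^l(j)+2C}.
\]
Here $\bar v^l(j)$ is exactly the score in the table. Every endpoint has a component at most $-\sigma\min\Lambda_\pm$, so $t\ge\sigma\min\Lambda_\pm/C-2$. The spare factor $2^{\epsilon t}$ therefore absorbs all constants. Sequences that reach the deadline contribute at most $2^{\max\Lambda_\pm+O(1)-\epsilon T}$ to (\ref{eq:good}), which is negligible for large $T$. \hfill$\Box$

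\subsection{Rounds that carry data}

The next step gives one statistic $\xi$ that detects a request to pop, whichever of several data codes the encoder might be using. For a probability vector $\nu=(\nu_0,\dots,\nu_n)$, put
\[
\gamma(\nu)=\max_{i\ge1}\rho_i\nu_i,\qquad D(\nu)=\alpha_1\nu_0+\sum_{i\ge1}\alpha_i\nu_i .
\]
A {\em block code} of length $N$ assigns a feedback strategy to each word in $\{0,1\}^k$. For each output sequence it also provides a prefix-free {\em description} of the words. If the word sent has a description of length $k-r$, call $r$ the {\em gain}. The descriptions, and the statistic $\xi$, will not depend on the last $\theta$ outputs of the block.

\begin{lemma}\label{lem:block}
There is a constant $M$ such that, for all large $N$, there are $k\le MN$, a function $\xi$ of the block's outputs with $|\xi|\le MN$, a pop strategy, and at most $M$ block codes with $-3\le r\le k$, with these properties. Under the pop strategy,
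\begin{equation}\label{eq:pop}
\Ex\,2^{\sigma\xi}\le2^{-(\alpha_1+3\epsilon)N}.
\end{equation}
For every $\nu$, one of the block codes satisfies, for every word,
\begin{equation}\label{eq:block}
\Ex\,2^{-\nu_0\xi-\gamma(\nu)r}\le2^{-(D(\nu)+3\epsilon)N}.
\end{equation}
\end{lemma}
{\em Proof:} Let $L=(\alpha_1+4\epsilon)/\sigma$. Choose $\delta>0$ with $\delta(L+\alpha_1)\le\epsilon/2$ and $\delta\bar\rho\log|\cX|\le\epsilon$. Take a finite grid ${\cal N}$ of probability vectors such that each $\nu$ has some $\nu'\in{\cal N}$ with $\nu'_0\le\nu_0$ and $\|\nu-\nu'\|_1\le\delta$. Put $\hat\gamma(\nu)=\max\{\gamma(\nu)-\bar\rho\delta,0\}$.

The roles are $0$, for popping, and the $\nu\in{\cal N}$. An action picks a letter $x_0$ and distributions $P_\nu$ with dyadic rational entries, and has
\[
g_0=2^{\alpha_1+4\epsilon}p(\cdot|x_0),\qquad
g_\nu=2^{D(\nu)+4\epsilon}\Big(\sum_xP_\nu(x)p(\cdot|x)^{\frac1{1+\hat\gamma(\nu)}}\Big)^{1+\hat\gamma(\nu)}.
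\]
Take the two rays $\pm v$, where $v(0)=-\sigma$ and $v(\nu)=\nu_0$. Then $b\in{\cal B}$ means that $\sigma b_0=\sum_\nu b_\nu\nu_0$. In that case the test
\[
e_0=b_0,\qquad e_\nu=b_\nu\nu_0,\qquad\beta_{\nu i}=b_\nu\nu_i
\]
is an $a$-flow with demand $b_0\alpha_1+\sum_\nu b_\nu D(\nu)$. By Lemma~\ref{lem:basic}(b), replacing $\gamma$ by $\hat\gamma$ lowers its exponent by at most $\epsilon$. So (\ref{eq:slack}) gives (\ref{eq:win}), and continuity allows dyadic distributions.

Run the rule of Lemma~\ref{lem:steer} for $N'=N-\theta$ steps. Write $y=y_{N'}$ and $\mathbf z=z_1^{N'}$, and define
\[
\xi=\max\{-y(0)/\sigma,\,-LN\}.
\]
Then $|\xi|=O(N)$. The pop strategy sends the letters $x_0$. By (\ref{eq:steer1}), it has $\Ex\,2^{\sigma\xi}\le2^{-(\alpha_1+4\epsilon)N'}+2^{-\sigma LN}$, which gives (\ref{eq:pop}). By (\ref{eq:steer2}), there is a real $s$ with $y(0)\le-\sigma s+C$ and $y(\nu)\le\nu_0s+C$. Hence
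\begin{equation}\label{eq:ynu}
y(\nu)\le\nu_0\xi+O(1)\qquad(\nu\in{\cal N}).
\end{equation}

Let $2^\ell$ be a common denominator of the finitely many distributions used. Fix $\nu\in{\cal N}$ and write $\hat\gamma=\hat\gamma(\nu)$. To send $u\in\{0,1\}^{\ell N'}$, map its $t$-th group of $\ell$ bits to a letter, by a map that carries the uniform distribution to the current $P_\nu$. Let $\Pr(\mathbf z|u)$ be the resulting law. Let $B(u|\mathbf z)$ be the distribution on words proportional to $\Pr(\mathbf z|u)^{1/(1+\hat\gamma)}$. For fixed $\mathbf z$ the normalizing sum factors over time, and so
\[
2^{-\ell N'}\sum_u\Pr(\mathbf z|u)\big(2^{\ell N'}B(u|\mathbf z)\big)^{-\hat\gamma}
=2^{-(D(\nu)+4\epsilon)N'}\prod_tg^t_\nu(z_t),
\]
where terms of probability zero are omitted. Multiply by $2^{-\nu_0\xi}$, apply (\ref{eq:steer1}) and (\ref{eq:ynu}), and sum over $\mathbf z$. On average over $u$, this gives
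\[
\Ex\Big[2^{-\nu_0\xi}\big(2^{\ell N'}B(u|\mathbf z)\big)^{-\hat\gamma}\Big]\le2^{O(1)-(D(\nu)+4\epsilon)N}.
\]
Keep the better half of the words and index them by $k=\ell N'-1$ bits. The bound then holds for each word. Describe a word by a flag bit followed by the shorter of $u$ itself and its Shannon codeword for $B(\cdot|\mathbf z)$. Then $r\ge\max\{0,\log(2^{\ell N'}B)\}-3$, and so
\[
\Ex\,2^{-\nu_0\xi-\hat\gamma(\nu)r}\le2^{O(1)-(D(\nu)+4\epsilon)N}.
\]

For general $\nu$, use the code of its neighbor $\nu'$. We have $\hat\gamma(\nu')\le\gamma(\nu)$, $r\ge-3$ and $\xi\ge-LN$. So the exponent on the left grows by at most $\delta LN+3\bar\rho$. Also $D(\nu)\le D(\nu')+\delta\alpha_1$. The choice of $\delta$ now gives (\ref{eq:block}). \hfill$\Box$
\vspace{0.1in}

These blocks are chained by resending the descriptions, as in the schemes of Ahlswede \cite{Ahlswede} and of Ooi and Wornell \cite{Ooi}. The streams are scheduled by exponential weights, in the spirit of \cite{Shakkottai}. Each stream is presented to the round as an infinite string of bits, called its buffer.

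\begin{proposition}\label{prop:data}
For all large $N$ there is a good round with $\Lambda_-=N^{3/2}$, $\Lambda_+=N^2$ and a single push outcome. When the encoder intends to push, it reads some number $\hat r_i$ of initial bits from buffer $i$. These bits can be recovered from the outputs and a {\em key} of fixed length $O(N)$, which the encoder knows when the round ends. For all buffer contents and all $i$,
\begin{equation}\label{eq:data}
\Ex\big[2^{(\alpha_i+\epsilon)\tau-\rho_i\hat r_i};\,\text{push}\big]\le2^{O(N)-\epsilon N^2/M}.
\end{equation}
\end{proposition}
{\em Proof:} The round consists of blocks from Lemma~\ref{lem:block}. Let $\Xi$ be the running sum of their statistics $\xi$. The outcome is a push once $\Xi\ge\Lambda_+$, and a pop once $\Xi\le-\Lambda_-$. If neither happens within $\lceil3N/\epsilon\rceil$ blocks, the outcome is a pop.

An encoder that intends to pop uses the pop strategy throughout. By (\ref{eq:pop}) and optional stopping,
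\begin{equation}\label{eq:popround}
\Ex\,2^{(\alpha_1+2\epsilon)\tau+\sigma\Xi}\le1 .
\end{equation}

An encoder that intends to push selects a stream and a block code before each block. It removes $k$ bits from the front of that stream's buffer, sends them, and puts their description back at the front. Let $r_i$ be the total gain of stream $i$. After $j$ blocks, set
\[
X_0=(\alpha_1+2\epsilon)jN-\Xi,\qquad X_i=(\alpha_i+2\epsilon)jN-\rho_ir_i,\qquad
\Phi=T\log\sum_{i=0}^n2^{X_i/T}.
\]
Let $\nu_i$ be proportional to $2^{X_i/T}$. The next block uses the code for $\nu$ and serves a stream that maximizes $\rho_i\nu_i$. The increments $\Delta X$ are $O(N)$. So if $T$ is a large enough constant times $N$, Hoeffding's lemma gives
\[
\Delta\Phi\le\langle\nu,\Delta X\rangle+\|\Delta X\|_\infty^2/T\le(D(\nu)+3\epsilon)N-\nu_0\xi-\gamma(\nu)r .
\]
By (\ref{eq:block}), $2^\Phi$ is a supermartingale. Since $\Phi\ge X_i$ and $\Phi$ starts at $O(N)$, at the end of the round
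\begin{equation}\label{eq:pushround}
\Ex\,2^{X_i}\le2^{O(N)},\qquad i=0,\dots,n .
\end{equation}

Crossing either threshold takes time $\tau\ge N^{3/2}/M$. On these events the spare factor $2^{\epsilon\tau}$ outweighs $2^{O(N)}$, so (\ref{eq:popround}) and the case $i=0$ of (\ref{eq:pushround}) give (\ref{eq:good}) with room to spare. At the deadline, $\epsilon\tau\ge3N^2$ and $|\Xi|\le N^2$. That event contributes at most $2^{O(N)-2N^2}$, which is negligible. Hence the round is good.

Call the part of a buffer in front of its unread original bits the {\em residue}. Its length is $\hat r_i-r_i$, so $\hat r_i\ge r_i$. A push takes time $\tau\ge N^2/M$, and so (\ref{eq:pushround}) gives (\ref{eq:data}).

A block turns a residue of length $l$ into one of length at most $\max\{l,k\}+3$. The final residues therefore have length $O(N)$. The key lists them, together with the stream and code used in each of the $O(N)$ blocks. Given the key, undo the blocks in reverse order. At each step the residue of the stream served begins with a description. Parse it using that block's outputs, and replace it by the word it describes. What remains at the end are the original bits that were read. \hfill$\Box$

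\subsection{The stack}

From the bottom up, the stack is divided into {\em frames}. A frame is a data entry, which records the starting time and outputs of a data round, followed by one entry for each bit of the key. Give a data entry the size $N^2$, the last key bit the size $N^{3/2}$, and the other key bits the size $N^{1/2}$. A frame then has total size $\Lambda=N^2+O(N^{3/2})$.

The next free position of the stack determines the type of the next round and its $\Lambda_+$. Its $\Lambda_-$ is the size of the top entry. On the empty stack, $\Lambda_-=N^{3/2}$ and a pop does nothing. Fix $N$ so large that all rounds are good and the right side of (\ref{eq:data}) is at most $\frac142^{N^2-\Lambda}$. From now on constants may depend on $N$.

An entry is {\em sound} if it was the push that the encoder intended. If the stack has an unsound entry, the encoder intends to pop. Otherwise it intends to push new data or the next key bit, as the position requires. Thus the sound entries form a bottom segment. Let $G$ be their total size, minus $\sigma$ times the total size of the unsound entries. The score in (\ref{eq:good}) equals the change in $G$, except that it is smaller for a pop of the empty stack.

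In a data round starting at time $s$, buffer $i$ holds the bits that have arrived by time $s$ and are not covered by the frames on the stack, followed by zeros. The decoder reads the complete frames from the bottom and discards the padding, which it can locate from the starting times. All bits covered by complete sound frames are decoded correctly.

Fix the messages and a stream $i$. Suppose that $s$ is a boundary between rounds at which the whole stack is sound. Consider the boundaries $t'\ge s$ by which no entry of this stack has been popped. Let $\hat r(s,t')$ be the sum of $\hat r_i$ over the sound data entries above it at time $t'$, and put
\[
Y_s=\sum_{t'}2^{(\alpha_i+\epsilon)(t'-s)-\rho_i\hat r(s,t')}.
\]
For all other $s$, put $Y_s=0$. We claim that
\begin{equation}\label{eq:Y}
\Ex\,Y_s\le4\cdot2^\Lambda .
\end{equation}

Condition on the past at time $s$. Label each of the next $l$ rounds as a pop, a sound push or an unsound push. The labels determine the types of the rounds, the changes in $G$, and which entries remain at the end. Fix a label sequence, and suppose that it leaves $j$ new sound data entries. Bound the $j$ rounds that pushed them by (\ref{eq:data}). Bound the other rounds by (\ref{eq:good}), using $\alpha_i\le\alpha_1$. By successive conditioning, the label sequence contributes at most $4^{-l}2^{\Delta G-j\Lambda}$, where $\Delta G$ is the total change in $G$. The new sound entries are consecutive, so $\Delta G\le(j+1)\Lambda$. There are at most $3^l$ label sequences, and summing over $l$ proves (\ref{eq:Y}).

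Now let $t'$ be the last boundary at or before a given time $t$. Suppose that there are $k$ complete sound frames at $t'$, whose data rounds started at $s_1<\dots<s_k$ and read $\hat r^{(1)},\dots,\hat r^{(k)}$ bits of buffer $i$. The number of bits covered by the first $l$ frames satisfies $S_l=\min\{S_{l-1}+\hat r^{(l)},\lfloor R_is_l\rfloor\}$, with $S_0=s_0=0$. Hence, for some $l\ge0$,
\[
S_k=\lfloor R_is_l\rfloor+\hat r^{(l+1)}+\dots+\hat r^{(k)} .
\]
Let $s$ be the time at which the data round of frame $l$ ended, with $s=0$ if $l=0$. Then $t'$ occurs in the sum $Y_s$. The quantities $s-s_l$ and $t-t'$ are bounded, and so is the number of bits read for an incomplete frame. Therefore
\[
2^{\alpha_it-\rho_iS_k}\le K\sum_{s=0}^t2^{-\epsilon(t-s)}Y_s .
\]
By (\ref{eq:Y}), the right side has bounded expectation. An error at delay $d$ requires $S_k<R_i(t-d)$, which makes the left side exceed $2^{\alpha_id}$. Markov's inequality completes the proof. \hfill$\Box$

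\section{Necessity: Proof of Theorem~\ref{thm:region}(b)}\label{sec:nec}

The main difficulty is that the parameter $a$ has to be extracted from an arbitrary code. We measure how the code's future cost depends on the odds between two rival sets of messages. A test with $E<D$ will force this dependence to be weaker than previously shown, and repeating the argument gives a contradiction.

\subsection{The future cost of a code}

Suppose that a pair with $\mu<1$ is attainable. After scaling it down slightly, we may assume that $\mu(\vec R,\vec\alpha)<1$ and that $(\zeta\vec R,\zeta\vec\alpha)$ is attainable for some $\zeta>1$.

Let the message $\omega$, an $n$-tuple of infinite bit strings, be uniformly distributed. Write $|A|$ for the probability of a measurable set of messages. Let $d_i(\omega,\omega')=2^{-k}$ if the $i$-th strings agree in exactly $k$ initial bits. Extend the decoder's estimate by zeros to a message $\hat\omega$. At time $t$, the first $k$ bits of stream $i$ contain an error with probability at most $\min\{1,K2^{\rho_ik-\zeta\alpha_it}\}$. Summing over $k$ gives $\Ex\,d_i(\omega,\hat\omega)^{\rho_i}=O((t+1)2^{-\zeta\alpha_it})$. So these moments, multiplied by $2^{\alpha_it}$, have a finite sum over $i$ and $t$. Fix a value of all the code's randomness for which the sum stays finite.

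For a {\em history} $h\in\cZ^t$, write $|h|=t$ and let $L_h(\omega)$ be its likelihood. Define
\[
V(h)=\sum_{h'}\sum_i2^{\alpha_i|h'|}\int L_{h'}(\omega)\,d_i(\omega,\hat\omega(h'))^{\rho_i}\,d\omega ,
\]
where $h'$ runs over $h$ and all its extensions. Then, for every $N$,
\begin{equation}\label{eq:V}
\sum_{\mathbf z\in\cZ^N}V(h\mathbf z)\le V(h)<\infty .
\end{equation}

A {\em piece} at $h$ is a set $A$ with $|A|>0$, together with a weight $w>0$ such that $L_h\ge w/|A|$ on $A$. Lowering the weight leaves a piece. Two sets are {\em $\delta$-separated} if $d_1\ge\delta$ between any point of one and any point of the other.

\begin{definition}
A number $f\in[0,1]$ is {\em valid} if there is a constant $C$ such that
\begin{equation}\label{eq:valid}
2^{\alpha_1|h|}\,\delta^{\rho_1}\,w^{1-f}(w')^f\le C\,V(h)
\end{equation}
for all $h$, all $\delta>0$, and all pairs of $\delta$-separated pieces at $h$ with weights $w\ge w'$.
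\end{definition}

Since $d_1$ satisfies the ultrametric inequality, $\hat\omega(h)$ is at distance at least $\delta$ from the whole of one of the two pieces. So $f=1$ is valid with $C=1$. Any number in $[0,1]$ above a valid number is valid.

Uncertainty inside a piece is also costly.

\begin{lemma}\label{lem:volume}
Let $(A,w)$ be a piece at $h\in\cZ^t$. For a cell $c$ of any test, with $\beta_c=\sum_i\beta_{ci}$,
\[
\beta_c\log w+\gamma_c\log|A|+t\sum_i\alpha_i\beta_{ci}\le\beta_c\log(2nV(h))+\gamma_c .
\]
\end{lemma}
{\em Proof:} Define $\delta_i$ by $\delta_i^{\rho_i}=\min\{1,2nV(h)2^{-\alpha_it}/w\}$. By Markov's inequality, $d_i(\omega,\hat\omega(h))>\delta_i$ on at most a fraction $1/(2n)$ of $A$. So half of $A$ lies in a set of measure at most $\prod_i\delta_i$. Thus $(|A|/2)^{\gamma_c}\le\prod_i\delta_i^{\gamma_c}\le\prod_i\delta_i^{\rho_i\beta_{ci}}$. Take logarithms. \hfill$\Box$

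\subsection{What a failed test implies}

\begin{lemma}\label{lem:key}
Let $f>0$ be valid. Suppose that a test has $E<D$, $e_0<1$ and
\begin{equation}\label{eq:adm}
e_0\le f\pi,\qquad e_c\le(1-f)\pi\quad(c\ge1).
\end{equation}
Then $e_0>0$, and $e_0$ is valid.
\end{lemma}
{\em Proof:} Delete the cells with $b_c=0$. At least one cell $c\ge1$ remains. If $e_0=0$, omit all terms and conditions below that involve cell $0$.

A {\em position} consists of a history $h\in\cZ^t$, a piece $(A_c,w_c)$ at $h$ for each cell, and numbers $\delta,\delta'>0$. We require that $A_0$ be $\delta$-separated from the other sets, and that the others be pairwise $\delta'$-separated. Put
\[
\ell_c=\log w_c,\quad \ell_*=\max_{c\ge1}\ell_c,\quad u=\alpha_1t+\rho_1\log\delta,\quad u'=\alpha_1t+\rho_1\log\delta',\quad\pi_0=e_0/f\le\pi .
\]
Define functions of the position by
\begin{align*}
F_0&=\sum_cb_c\ell_c+u-\log V(h),\\
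F_1&=\sum_cb_c\ell_c+\pi_0u+(\pi-\pi_0)u'+\sum_c\gamma_c\log|A_c|+t\sum_{c,i}\alpha_i\beta_{ci}-\log V(h),
\end{align*}
and $F_s=(1-s)F_0+sF_1$ for $s\in[0,1]$. No constant below depends on the position, and in particular none depends on $\delta$ or $\delta'$.

{\em Step 1: a move that increases $F_s$.} We find constants $N,J,J'$ such that, for every $s$ and every position, there is a position $N$ steps later with
\begin{equation}\label{eq:move}
\Delta F_s\ge1,\qquad-J\le\Delta\ell_c\le0,\qquad|\Delta(F_1-F_0)|\le J' .
\end{equation}
The likelihoods are tilted as in \cite{Gallager,Arikan}, with a separate tilt in each cell. Put $t_c=b_c+s\gamma_c$. For a continuation $\mathbf z$ of $h$, with conditional likelihood $L(\mathbf z|\omega)$, let
\[
\Pi(\mathbf z)=\prod_c\Big(\frac1{|A_c|}\int_{A_c}L(\mathbf z|\omega)^{b_c/t_c}\,d\omega\Big)^{t_c}.
\]
Suppose $\Pi(\mathbf z)>0$. Draw $\omega$ from $A_c$ with density proportional to the integrand, and let $P_c$ be the distribution of the next channel input. Then $\sum_z\Pi(\mathbf zz)/\Pi(\mathbf z)$ is the sum in (\ref{eq:E}), with $s\gamma_c$ in place of $\gamma_c$. By Lemma~\ref{lem:basic}(b) it is at least $2^{-E}$. Hence $\sum_{\mathbf z\in\cZ^N}\Pi(\mathbf z)\ge2^{-NE}$.

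For $\mathbf z\in\cZ^N$, the function $L(\mathbf z|\cdot)$ takes at most $T=(N+1)^{|\cX||\cZ|}$ values. If $\Pi(\mathbf z)>0$, let $A_c'\subset A_c$ be the level set that contributes most to the $c$-th integral. Let $L_c$ be its level and $v_c=|A_c'|/|A_c|$. Then $(A'_c,w_cL_cv_c)$ is a piece at $h\mathbf z$, and these pieces form a position with the same $\delta,\delta'$. Since $\sum_ct_c\le1+\bar\rho$, the numbers
\[
\Pi'(\mathbf z)=\prod_c(L_cv_c)^{b_c}v_c^{s\gamma_c}
\]
have sum at least $\Gamma=2^{-NE}T^{-1-\bar\rho}$. Discard those smaller than $\Gamma|\cZ|^{-N}/2$. The rest sum to at least $\Gamma/2$. By (\ref{eq:V}), one of them has
\[
\frac{\Pi'(\mathbf z)}{V(h\mathbf z)}\ge\frac\Gamma{2V(h)} .
\]
Move to that position. The coefficient of $t$ in $F_s$ is $(1-s)\alpha_1+sD\ge D$. So $\Delta F_s\ge N(D-E)-O(\log N)\ge1$ for a large fixed $N$. Every factor of $\Pi'$ is at most one, so $\Gamma|\cZ|^{-N}/2\le(L_cv_c)^{b_c}\le v_c^{b_c}\le1$. This bounds $\Delta\ell_c$ and $\Delta\log|A_c|$, and proves (\ref{eq:move}).

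{\em Step 2: two upper bounds.} There is a constant $C_1$ such that
\begin{equation}\label{eq:two}
F_1\le C_1\ \text{ if }\ell_0\le\ell_*+J,\qquad\qquad F_0\le C_1\ \text{ if }|\ell_0-\ell_*|\le J .
\end{equation}
For the second bound, $\sum_cb_c\ell_c\le\min\{\ell_0,\ell_*\}+J$, and $1$ is valid. For the first, let $\ell_{**}$ be the second largest of $\ell_1,\dots,\ell_m$. By (\ref{eq:adm}),
\[
\sum_ce_c\ell_c\le\pi_0\big[(1-f)\ell_*+f\ell_0\big]+(\pi-\pi_0)\big[(1-f)\ell_*+f\ell_{**}\big].
\]
If $m=1$, then (\ref{eq:adm}) forces $\pi_0=\pi$ and the last term is absent. Since $f$ is valid, the first bracket is at most $\log V(h)-u+O(1)$; to apply (\ref{eq:valid}), first lower $\ell_0$ by at most $J$. Likewise the second bracket is at most $\log V(h)-u'+O(1)$. Add the inequality of Lemma~\ref{lem:volume} for each $c\ge1$. The coefficients of $\log V(h)$ sum to one, and the bound on $F_1$ follows.

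If $e_0=0$, the bound on $F_1$ holds at every position. Positions exist, since disjoint cylinders of stream~1 are separated pieces at the empty history. Repeating the move with $s=1$ then gives a contradiction. So $e_0>0$.

{\em Step 3: from $F_1$ to $F_0$.} Let ${\cal G}$ be the set of positions with $\ell_0\le\ell_*$. Suppose that $F_{s'}\le C_1$ on ${\cal G}$, as is true for $s'=1$. Let $s\ge0$ and $0\le s'-s\le1/(2J')$. We claim that $F_s\le C_1$ on ${\cal G}$.

If not, start from a position in ${\cal G}$ with $F_s>C_1$ and repeat the move for $s$. A first position outside ${\cal G}$ would have $0<\ell_0-\ell_*\le J$. There both bounds in (\ref{eq:two}) apply, so $F_s\le C_1$, which is impossible because $F_s$ increases. The positions therefore stay in ${\cal G}$. But by (\ref{eq:move}), $F_{s'}$ increases by at least $\frac12$ at each move, contradicting its bound. This proves the claim. After finitely many such steps, $F_0\le C_1$ on ${\cal G}$.

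{\em Step 4: validity of $e_0$.} Take $\delta$-separated pieces $(A,w)$ and $(A_0,w')$ with $w\ge w'$. Choose $k$ with $2^{-k}\le|A|/(2m)$. By grouping the values of the first $k$ bits of stream~1, split $A$ into $m$ sets $A_c$, each of measure at least $|A|/(2m)$. They are $2^{-k}$-separated. Give each the weight $w/(2m)$, and give $A_0$ the weight $w'/(2m)$. This is a position in ${\cal G}$. The inequality $F_0\le C_1$ is then (\ref{eq:valid}) with $e_0$ in place of $f$ and $C=2m2^{C_1}$. \hfill$\Box$

\subsection{Completing the proof}

Since $\mu<1$ and $D\ge\alpha_n$, there is $\kappa>0$ such that for every $a\in(0,\frac12]$ some $a$-fork or $a$-flow has $E\le D-\kappa$. Call it ${\cal T}_a$. It satisfies (\ref{eq:adm}) with $f=1-a$, and has $\sum_{c\ge1}e_c\le2a$.

The function $\chi$ in (\ref{eq:chi}) is either identically infinite or uniformly continuous on $(0,1)$. Choose $\epsilon\in(0,\frac14)$ such that $2\epsilon\rho_1\log|\cX|<\kappa/2$ and, in the second case, $\chi$ varies by at most $\kappa/2$ on intervals of length $\epsilon$.

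First, $1-\epsilon$ is valid. In ${\cal T}_\epsilon$, add each $e_c$ with $c\ge1$ to $\beta_{c1}$, and then set it to zero. This preserves $\vec b$ and $D$. By Lemma~\ref{lem:basic}(b), it raises $E$ by less than $\kappa/2$. The new test satisfies (\ref{eq:adm}) with $f=1$. So Lemma~\ref{lem:key} shows that $e_0\le1-\epsilon$ is valid.

Next, if $f\in(\frac12,1-\epsilon]$ is valid, then so is $f-\epsilon$. Consider ${\cal T}_{1-f}$. If it has $e_0\le f-\epsilon$, apply Lemma~\ref{lem:key} directly. Otherwise $f-\epsilon<e_0\le f$. Giving all cells $c\ge1$ a common letter shows that $\chi(e_0)\le E\le\alpha_1-\kappa$. Hence $\chi(f-\epsilon)\le\alpha_1-\kappa/2$. Now take the test with $m=1$ and
\[
e_0=f-\epsilon,\qquad e_1=(1-f)(1-\epsilon/f),\qquad\beta_{11}=\epsilon/f .
\]
It satisfies (\ref{eq:adm}) and has $E\le\chi(f-\epsilon)+2\epsilon\rho_1\log|\cX|<\alpha_1=D$. So $f-\epsilon$ is valid by Lemma~\ref{lem:key}.

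It follows that $\frac12$ is valid. In ${\cal T}_{1/2}$, move the weight $e_0$ to a new cell $m+1$. This changes neither $E$ nor $D$, and (\ref{eq:adm}) still holds with $f=\frac12$. The new test has $e_0=0$, contradicting Lemma~\ref{lem:key}. \hfill$\Box$

\section{Conclusions}

For discrete memoryless channels, Theorems~\ref{thm:region} and~\ref{thm:control} turn the equivalence of \cite{PartII} into a formula. Only the transition probabilities, the magnitudes of the unstable eigenvalues and the order of the moment enter it. The intrinsic delay affects the constants in the construction but not the threshold. The proof also identifies an optimal form of differentiated service. The streams are scheduled adaptively and share one error-recovery mechanism, which runs at the highest of their reliabilities.

The results leave open the boundary case $\mu=1$. They also concern only whether a moment can be kept finite. The constants are large, and nothing is claimed about the smallest possible moment. Finally, the formula is specific to memoryless channels with finite alphabets. When a channel has memory, stale feedback is less informative about its present behavior, and the delay should not be expected to disappear.

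\appendices

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Write $t_c=b_c+\gamma_c$.

(a) If $t_c\le1$, the sum in (\ref{eq:E}) is concave in $P_c$, and so is minimized at a point mass.

(b) By Jensen's inequality, $(\sum_xP(x)p(z|x)^{b/t})^t$ is nonincreasing in $t$. So $E$ is nondecreasing in $\gamma_c$. Next let $t'=t+\delta$. Given $P'$, put $P(x)=P'(x)^{t'/t}/S$, where the normalizer satisfies $S\ge|\cX|^{-\delta/t}$. Then
\[
\Big(\sum_xP(x)p(z|x)^{b/t}\Big)^t=S^{-t}\Big(\sum_x\big(P'(x)p(z|x)^{b/t'}\big)^{t'/t}\Big)^t\le|\cX|^\delta\Big(\sum_xP'(x)p(z|x)^{b/t'}\Big)^{t'},
\]
which gives the upper bound.

(c) Suppose that two cells $c,c'\ge1$ of a flow have $t_c+t_{c'}\le1$. Merge them by adding their entries. The result is a flow with the same demand, and the merged cell has $t\le1$. By (a), one letter is optimal for it. Giving that letter to both original cells yields the same sum in (\ref{eq:E}), so merging does not increase $E$. If $m\ge2$ and no merger is possible, averaging over pairs gives $m/2<\sum_ct_c\le1+\bar\rho$.

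(d) Given an $a$-flow, put $\omega_c=b_c+\frac{1-a}ae_c$ for each $c\ge1$ with $b_c>0$. These numbers sum to one. Dividing $(\frac{1-a}ae_c,\,e_c,\,\beta_{c1},\dots,\beta_{cn})$ by $\omega_c$ gives an $a$-flow with $m=1$. Call its exponent and demand $E_c$ and $D_c$. By (a) and symmetry, all these flows have optimizers that give cell $0$ the same letter. Use their distributions in the original flow. H\"older's inequality gives $E\ge\sum_c\omega_cE_c$, while $D=\sum_c\omega_cD_c$. So $E/D\ge\min_cE_c/D_c$. \hfill$\Box$

\section{Calculations for the binary symmetric channel}\label{app:bsc}

The function $\psi$ is even and strictly convex, $\psi(0)=0$, and $\psi(s)/s^2$ decreases for $s>0$ from a finite limit $K$. The function $(b,t)\mapsto t\psi(b/t)$ is convex and homogeneous, hence subadditive. It follows that $E_0$ is concave. Also, $C_k$ is concave in $k$ and increases to the Shannon capacity $C=E_0'(0)=\psi'(1)-\psi(1)$.

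\subsection{The margin}

In a fork, two of the three cells share a letter, so $E=\max_c\chi(e_c)$. If $a\le\frac13$, then $e_0\in[a,1-a]$, and the least exponent is $\chi(a)$, attained at $(1-a,a,0)$. If $a\ge\frac13$, the largest weight lies in $[\frac13,\frac23]$, and the least exponent is $\chi(\frac13)$, attained at equal weights.

By Lemma~\ref{lem:basic}(d), flows with $m=1$ suffice. Write $\bar q=1-q$, $b=1-f$, $t=b+\gamma$ and $s=b/t$. Give cell $0$ the letter $0$, and put $y_z=\sum_xP_1(x)p(z|x)^s$. We must minimize $\bar q^fy_0^t+q^fy_1^t$ subject to
\[
y_0+y_1=q^s+\bar q^s,\qquad(q/\bar q)^s\le y_1/y_0\le(\bar q/q)^s .
\]
For $t>1$ the objective is convex, and is stationary at $y_1/y_0=(\bar q/q)^{f/(t-1)}$. This point is interior exactly when $t(1-2f)>b$, and the minimum is then
\[
(q^s+\bar q^s)^t\big(q^{-f/(t-1)}+\bar q^{-f/(t-1)}\big)^{1-t}.
\]
In all other cases the letter $1$ is optimal for cell $1$. This proves (\ref{eq:F}).

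Finally, write $\max_i\beta_{1i}=(1-\pi)/k$ with $k\in[1,n]$. Then $\gamma=(1-\pi)\eta/k$, and the largest possible demand is $\pi\alpha_1+\gamma L(k)$. This proves (\ref{eq:mubsc}).

\subsection{Proof of Theorem~\ref{thm:bsc}}

(a) Taking $\pi=0$ gives $\mu\le C_k/L(k)$.

(b) For $f\le\frac12$ we have $F(f,\gamma)\ge\psi(1)-t\psi(b/t)$. This is clear in the first case of (\ref{eq:F}). In the second case, if $t\ge1$, then $\psi(1-2f)\le\psi(b/t)\le t\psi(b/t)$. If $t<1$, then $\psi(1-2f)\le\psi(b)\le t\psi(b/t)$.

Take $a=a^*$, so that $(b,t)=(1-\pi)(1,1+\eta/k)+a^*\pi(1,1)$. For $f\le\frac12$, subadditivity gives
\[
F\ge(1-\pi)E_0(\eta/k)+\pi(1-a^*)\psi(1)=\gamma C_k+\pi\alpha^* .
\]
For $\frac12<f\le1-a^*$, we have $F=\chi(f)\ge\alpha^*$, while $D\le\alpha_1$. Strict convexity gives $\chi(\frac13)>\frac23\psi(1)$, so $a^*<\frac13$ and the forks also have $E\ge\alpha^*$. Hence
\[
\mu\ge\min\Big\{\frac{\alpha^*}{\alpha_1},\ \min_{1\le k\le n}\frac{C_k}{L(k)}\Big\}.
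\]
By concavity, (\ref{eq:volume}) extends to real $k\in[1,n]$. Its case $k=1$ gives $\alpha_1<E_0(\eta)\le\alpha^*$. So $\mu>1$.

Since $\chi(a)$ increases and $(1-a)\psi(1)$ decreases on $(0,\frac12)$, we have $\alpha^*\ge\min\{\chi(\frac14),\frac34\psi(1)\}$. Both terms are at least $E_0(3)=\psi(1)-4\psi(\frac14)$, because $\psi(\frac12)\le4\psi(\frac14)$ and $\psi(1)\le16\psi(\frac14)$. This covers all $\eta\le3$.

(c) Choose $\alpha_1$ strictly between $\alpha^*$ and $\min\{E_0(\eta),\chi(\frac13)\}$, and put $R_1=\alpha_1/\eta<C_1$. Choose a small $\kappa\in(0,\frac14)$, and then $C'\in(R_1,C)$ close to $C$, such that
\begin{equation}\label{eq:gap}
C+\kappa\alpha^*+2K\kappa^2<C'+\kappa\alpha_1 .
\end{equation}
Let the plant have $\log|\lambda_1|=R_1$ and $\log|\lambda_i|=(C'-R_1)/(n-1)$ for $2\le i\le n$. For large $n$ it satisfies (\ref{eq:volume}). Indeed, $C_k>C'$ for all but finitely many $k$, and $L(k)\to R_1<C_k$ for each fixed $k$.

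For $a\le a^*$, some fork has $E/D\le\alpha^*/\alpha_1<1$. For $a\ge a^*$, take the flow with $k=n$, $\gamma=\eta/(n+\kappa\eta)$ and $\pi=\kappa\gamma$. Then $f\le\kappa\gamma$ and $t-1\ge\gamma/2$, and for large $n$ the first case of (\ref{eq:F}) applies. Convexity in $t$ gives $t\psi(b/t)\ge b\psi(1)-\gamma C$. So
\[
F\le f\psi(1)+\gamma C+\frac{Kf^2}{t-1}\le\gamma\big(\kappa\alpha^*+C+2K\kappa^2\big),\qquad D=\gamma(C'+\kappa\alpha_1).
\]
By (\ref{eq:gap}), the ratio is below one, uniformly in $a$. Hence $\mu<1$.

As $q\to\frac12$, we have $\psi(s)/\psi(1)\to s^2$. Thus $a^*\to\frac14$ and $\alpha^*/\psi(1)\to\frac34$, while $E_0(\eta)/\psi(1)\to\eta/(1+\eta)$. The last limit exceeds $\frac34$ when $\eta>3$. \hfill$\Box$

\end{document}
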